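# Lifting isomorphisms of reductive quotients: an index criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G\subset GL(V)$ be a complex reductive group that acts freely, with closed orbits, outside a set of codimension two. Suppose that on every simple ideal of $\mathfrak g$ the trace form of $V$ exceeds the Killing form. We prove that every biholomorphism of $V/\!\!/G$ lifts to a biholomorphism of $V$ normalizing $G$, and that within this class the singularity of $V/\!\!/G$ determines $(V,G)$. This extends theorems of Kuttler and Schwarz, which require $V$ to contain the adjoint representation, and solves Schwarz's lifting problem for $SL_2$. For simple groups we also determine exactly which 4-principal modules have the lifting property.

## 1. Introduction

We work over $\mathbb C$. Let $G\subset GL(V)$ be reductive, not necessarily connected, with quotient $\pi:V\to Z=V/\!\!/G$. A group that does not act faithfully is replaced by its image.

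Let $V_{\rm pr}$ be the set of points with closed orbit and trivial stabilizer. By Luna's slice theorem it is the preimage of a smooth open set $Z_{\rm pr}\subset Z$, over which it is a principal $G$-bundle. The module is **$k$-principal** if $V\setminus V_{\rm pr}$ has codimension at least $k$. For $k\ge2$ this agrees with the definition in [S1].

A **lift** of $\phi:Z_1\to Z_2$ is a map $\Phi:V_1\to V_2$ with $\pi_2\Phi=\phi\pi_1$. It is **$\sigma$-equivariant**, for a homomorphism $\sigma:G_1\to G_2$, if $\Phi(gv)=\sigma(g)\Phi(v)$. Following Schwarz, $V$ has the **lifting property** if every graded automorphism of $\mathcal O(V)^G$ lifts to $GL(V)$.

### Previous results

Schwarz [S1, Theorems 1.5, 1.6] considered admissible modules, that is, 2-principal modules for which all differential operators on $Z$ lift. For these he reduced the lifting of biholomorphisms to the lifting property. He also lifted the identity component of the group of graded automorphisms. Lifting of all algebraic automorphisms is known for:

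- 2-principal modules with $G^0$ a torus [S1, Theorem 1.12], extending work of Prill and Gottschling on finite groups;
- a list of classical representations [S1, Theorem 1.10];
- 2-principal sums of adjoint representations ([K], [S1, Theorem 1.16], and [S2] for biholomorphisms);
- 4-principal modules that contain $[\mathfrak g,\mathfrak g]$ [S1, Theorem 1.13].

Within the last class, $Z$ determines $(V,G)$ [S1, Corollary 1.14].

To my knowledge these remain the strongest results. The later work [KLS] lifts a stratified biholomorphism, for large modules, only after changing it by a graded automorphism. The paper [HSS] treats symplectic quotients when $G^0$ is a torus, and [M] treats the identity component of the isometry group of a compact group's orbit space. The case of irreducible $SL_2$-modules was left open in [S1, Problem 4.11].

### New results

For a simple ideal $\mathfrak s\subset\mathfrak g$ and a $G$-module $W$, the **index** $\ell_{\mathfrak s}(W)$ of [AVE] is defined by
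$$\operatorname{tr}_W(xy)=\ell_{\mathfrak s}(W)\operatorname{tr}_{\mathfrak g}(\operatorname{ad}x\operatorname{ad}y),\qquad x,y\in\mathfrak s .$$
If $G^0$ is a torus, conditions on the indices are vacuous.

**Theorem A.** *Let $G_i\subset GL(V_i)$, $i=1,2$, be reductive. Assume one of the following.*

*(+) Both modules are 2-principal, all indices of $V_1$ are $\ge1$, and all indices of $V_2$ are $>1$.*

*(−) Both modules are 3-principal, all indices of $V_1$ are $\le1$, and all indices of $V_2$ are $<1$.*

*Then:*

1. *Every biholomorphism $\phi:Z_1\to Z_2$ has a $\sigma$-equivariant biholomorphic lift, for some isomorphism $\sigma:G_1\to G_2$.*
2. *Every isomorphism of analytic germs $(Z_1,\pi_1(0))\to(Z_2,\pi_2(0))$ has such a lift between saturated neighbourhoods of the origins. In particular, if the germs are isomorphic, then a linear isomorphism $V_1\to V_2$ carries $G_1$ to $G_2$.*
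3. *If $\phi$ is graded, the lift in (1) can be chosen linear.*
4. *If $\phi$ is algebraic, it also has a polynomial lift.*

Admissibility is not assumed, and neither is preservation of the Luna strata.

Call $V$ **positive** if it is 2-principal and all its indices exceed 1. Theorem A applies to any two positive modules, so positive modules have the lifting property.

**Theorem B.** *A 2-principal module $V$ is positive in each of the following cases.*

*(a) As a module for $[\mathfrak g,\mathfrak g]$, it contains $[\mathfrak g,\mathfrak g]$.*

*(b) $G$ is connected and simple, and $V$ is irreducible.*

*(c) $V$ is $(N+2)$-principal, where $N\ge2$ and $\mathfrak g$ has no ideal $\mathfrak{sl}_n$ with $n>N$.*

Part (a) recovers [S1, Theorems 1.13, 1.16 and Corollary 1.14], with "2-principal" in place of "4-principal" and for all biholomorphisms. Part (b) solves [S1, Problem 4.11], and does so for every simple group. Part (c) shows that the hypothesis that $V$ contain $[\mathfrak g,\mathfrak g]$ can be deleted from [S1, Theorem 1.13] if $\mathfrak g$ has no ideal $\mathfrak{sl}_n$ with $n\geq3$.

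**Theorem C.** *Let $G$ be connected and simple, and let $V$ be 4-principal with $V^G=0$. Then $V$ fails to have the lifting property if and only if, up to duality, it is*
$$(2n\,\mathbb C^n,\ SL_n),\ n\ge3,\qquad\text{or}\qquad({\textstyle\bigwedge^3}\mathbb C^6\oplus6\,\mathbb C^6,\ SL_6).$$

The first family is Schwarz's [S1, Remark 1.11]. The second exception appears to be new.

### Sharpness and limits

- The module $(2n\mathbb C^n,SL_n)$ has index 1, is $(n+1)$-principal, and lacks the lifting property. So Theorem A needs a strict inequality, and the bound in Theorem B(c) is optimal for every $N$.
- The modules $(2n\mathbb C^{n\pm1},SL_{n\pm1})$ have isomorphic quotients [S1, Example 2.4]. So the indices cannot be allowed to lie on opposite sides of 1.
- The module $2\mathfrak{sl}_2$ is 1-principal of index 2, and $(3\mathbb C^2,SL_2)$ is 2-principal of index $3/4$. Both have quotient $\mathbb C^3$, whose nonzero translations have no lift as in (1). So neither codimension in Theorem A can be lowered.

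The polynomial lift in (4) is not claimed to be equivariant or invertible. That question [S1, Remark 1.7] is not settled here.

### Method

As in [K] and [S1, §6], we pull back the principal bundle of $V_2$ to a large open subset of $V_1$ and try to extend it. The new ingredient is an integer $\delta_i(h)$ attached to $V_i$ and a surface germ $h$ in the common quotient. In case (+), deforming $h$ inside $V_1$ gives $\delta_1\ge\delta_2$, and deforming it inside $V_2$ gives $\delta_2\ge\delta_1$. Equality forces a local second Chern number to vanish, and then the bundle extends.

## 2. Holomorphic maps to a quotient

We use two standard facts about complex manifolds. First, maps to affine varieties, and homomorphisms between reflexive coherent sheaves, extend uniquely across analytic sets of codimension $\ge2$. We call this Hartogs extension. Second, a reflexive sheaf is locally free outside an analytic set of codimension $\ge3$.

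In §§2–3 we fix one 2-principal module $V$. A holomorphic map $f:Y\to Z$ from a manifold is **good** if the complement of $Y^\circ=f^{-1}(Z_{\rm pr})$ has codimension $\ge2$. A lift of $f$ is a holomorphic map $u:Y\to V$ with $\pi u=f$.

For a $G$-module $W$, the covariants $(\mathcal O(V)\otimes W)^G$ define a coherent analytic sheaf $\mathcal M_W$ on $Z$. Over $Z_{\rm pr}$ it is the vector bundle $V_{\rm pr}\times^GW$. Let $\Theta_Z$ be the tangent sheaf. For good $f$ put
$$\mathcal E_W(f)=(f^*\mathcal M_W)^{**},\qquad \mathcal T(f)=(f^*\Theta_Z)^{**}.$$
Note that $\mathcal T(f)$ depends only on $f$ and the complex space $Z$.

**Lemma 2.1.** *Let $f$ be good.*

*(a) Two lifts $u,u'$ of $f$ satisfy $u'=\tau u$ for a unique holomorphic $\tau:Y\to G$.*

*(b) A lift trivializes every $\mathcal E_W(f)$. Conversely, if $\mathcal E_V(f)$ is free near $y$, then $f$ lifts near $y$.*

*Proof.* Over $Y^\circ$, lifts are the sections of the principal bundle $f^*V_{\rm pr}$. Hartogs extension gives (a) and the first assertion of (b).

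Given a frame of $\mathcal E_V(f)$ near $y$, the bundle $f^*V_{\rm pr}$ is a reduction to $G$ of the trivial $GL(V)$-bundle. It is therefore pulled back from $GL(V)\to GL(V)/G$ by a holomorphic map $Y^\circ\to GL(V)/G$. The target is affine, so this map extends over $y$, and it then lifts locally to $GL(V)$. Hence, after shrinking $Y$, the map $f$ has a lift on $Y^\circ$. This lift extends to $Y$. ∎

Thus $f$ lifts locally outside an analytic set of codimension $\ge3$. Off that set, the transition functions in (a) define a principal $G$-bundle $P(f)$ extending $f^*V_{\rm pr}$, with an equivariant map $P(f)\to V$ over $f$. Its local sections are the local lifts of $f$, and its associated bundles are the $\mathcal E_W(f)$.

On $Z_{\rm pr}$ there is an exact sequence $0\to\mathcal M_{\mathfrak g}\to\mathcal M_V\to\Theta_Z\to0$. Pulling back and extending gives an exact sequence
$$0\to\mathcal E_{\mathfrak g}(f)\to\mathcal E_V(f)\to\mathcal T(f)\to\mathcal Q(f)\to0, \tag{2.1}$$
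where the cokernel $\mathcal Q(f)$ is supported in $Y\setminus Y^\circ$. In the trivialization given by a lift $u$, the first map is $x\mapsto xu$, and the second is $d\pi$ along $u$.

If $Y$ is a surface, we define the nonnegative integer
$$\delta(f,y)=\dim_{\mathbb C}\mathcal Q(f)_y .$$

We will also need a local form of Horrocks' hyperplane criterion [H].

**Lemma 2.2.** *Let $(R,\mathfrak m)$ be a regular local ring, $x\in\mathfrak m\setminus\mathfrak m^2$, and $M$ a finitely generated reflexive $R$-module. Suppose that $M$ is free at all primes of height $\le3$ containing $x$, and that the double dual $M'$ of $M/xM$ over $R/xR$ is free. Then $M$ is free.*

*Proof.* Suppose not. Localize at a prime minimal among those that contain $x$ and at which $M$ is not free. Then $d=\dim R\ge4$, and the torsion-free module $M/xM$ has finite colength in $M'$.

Since $H^i_{\mathfrak m}(M')=0$ for $i\le2$, we have $H^1_{\mathfrak m}(M/xM)=M'/(M/xM)$ and $H^2_{\mathfrak m}(M/xM)=0$. Also $H^1_{\mathfrak m}(M)=0$. Hence
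$$0\to M'/(M/xM)\to H^2_{\mathfrak m}(M)\xrightarrow{x}H^2_{\mathfrak m}(M)\to0$$
is exact.

At nonmaximal primes the reflexive module $M$ has projective dimension $\le d-3$. So $\operatorname{Ext}^{d-2}(M,R)$ has finite length, and by local duality so does $H^2_{\mathfrak m}(M)$. The surjection $x$ is therefore injective. Thus $M/xM=M'$ is free, so $M$ is free, a contradiction. ∎

## 3. Families of surfaces

Let $f:(\mathbb C^2\times\mathbb C,0)\to Z$ be a holomorphic germ. Write $t$ for the last coordinate and $f_s$ for the restriction of $f$ to $Y_s=\{t=s\}$. Assume that $f_0$ is good. Then $f$ is good.

Choose a representative on a product $Y=D\times\Delta$ of a ball and a disc such that:

- $Y\setminus Y^\circ$ is finite over $\Delta$ and meets $Y_0$ at most in the origin;
- the finitely many reflexive sheaves used below are locally free away from the origin.

For such a sheaf $\mathcal F$, the restriction $\mathcal F_0=\mathcal F/t\mathcal F$ is torsion-free on $Y_0$. Put
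$$c(\mathcal F)=\dim_{\mathbb C}(\mathcal F_0^{**}/\mathcal F_0)\ge0 .$$
If $c(\mathcal F)=0$, then $\mathcal F_0$ is locally free, and hence so is $\mathcal F$.

We abbreviate $\mathcal E_W=\mathcal E_W(f)$ and $\mathcal T=\mathcal T(f)$. By Hartogs extension, the double duals of their restrictions to $Y_s$ are $\mathcal E_W(f_s)$ and $\mathcal T(f_s)$.

**Lemma 3.1.** *For $s\in\Delta\setminus\{0\}$,*
$$\delta(f_0,0)-\sum_{y\in Y_s}\delta(f_s,y)=c(\mathcal T)-c(\mathcal E_V)+c(\mathcal E_{\mathfrak g}).$$

*Proof.* The complex $\mathcal K=[\mathcal E_{\mathfrak g}\to\mathcal E_V\to\mathcal T]$ is a resolution of $\mathcal Q(f)$ by sheaves flat over $\Delta$. So the homology of $\mathcal K|_{Y_s}$ consists of the cokernel and kernel of $t-s$ on $\mathcal Q(f)$. The direct image of $\mathcal Q(f)$ on $\Delta$ is coherent, and the Euler characteristic of $\mathcal K|_{Y_s}$ is its rank. In particular this Euler characteristic is independent of $s$.

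For $s\ne0$ it equals $\sum_y\delta(f_s,y)$. For $s=0$, the complex $\mathcal K|_{Y_0}$ is a subcomplex of the corresponding complex for $f_0$. The terms of the quotient have lengths $c(\mathcal E_{\mathfrak g})$, $c(\mathcal E_V)$, $c(\mathcal T)$. So the Euler characteristic also equals $\delta(f_0,0)-c(\mathcal T)+c(\mathcal E_V)-c(\mathcal E_{\mathfrak g})$. ∎

Next we show that $c(\mathcal E_W)$ is linear in the indices of $W$. This phenomenon is familiar from Uhlenbeck compactifications; see [B]. We give a direct proof, starting from an elementary case of the Atiyah–Hirzebruch Riemann–Roch theorem for embeddings.

Let $Q$ be a module of finite length over $\mathcal O=\mathcal O_{\mathbb C^2,0}$, with a free resolution
$$0\to\mathcal O^a\xrightarrow{\alpha}\mathcal O^{a+r}\xrightarrow{\beta}\mathcal O^r\to Q\to0. \tag{3.1}$$
On a small sphere $\Sigma\subset\mathbb C^2$ around $0$, the square matrix $\binom{\alpha^*}{\beta}$ is invertible. Here $\alpha^*$ is the conjugate transpose.

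For a smooth map $\psi:\Sigma\to GL_m$ put
$$\deg\psi=C\int_\Sigma\operatorname{tr}(\psi^{-1}d\psi)^3 .$$
This is a homotopy invariant, additive under block sums and pointwise products. For the Koszul resolution of $\mathbb C$, the matrix above maps $\Sigma$ diffeomorphically onto a coset of $SU_2$. We normalize the constant $C$ so that this map has degree 1.

**Lemma 3.2.** $\deg\binom{\alpha^*}{\beta}=\dim Q$.

*Proof.* The degree is constant along deformations of $(\alpha,\beta)$ through complexes that are exact on $\Sigma$. Changes of basis over $\mathcal O$ are homotopic to the identity, and every resolution is the sum of the minimal one and trivial complexes. So the degree depends only on $Q$.

An extension of $Q''$ by $Q'$ has a block triangular resolution, by the horseshoe lemma. Scaling the off-diagonal blocks to zero preserves exactness on $\Sigma$. So the degree is additive in $Q$, and the lemma follows by induction on the length. ∎

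Write $[\mathfrak g,\mathfrak g]=\bigoplus_j\mathfrak a_j$, where the $\mathfrak a_j$ are the minimal $G$-stable ideals. The simple ideals of $\mathfrak a_j$ are $G$-conjugate, so a $G$-module $W$ has the same index $\ell_j(W)$ on all of them. Put
$$m_j=c(\mathcal E_{\mathfrak a_j})\ge0 .$$

**Lemma 3.3.** $c(\mathcal E_W)=\sum_j\ell_j(W)\,m_j$.

*Proof.* Let $\Sigma\subset Y_0$ be a small sphere, of radius $\epsilon$. It bounds the 3-ball
$$\Gamma=\{(z,t):t\in\mathbb R_{\ge0},\ |z|^2+t^2=\epsilon^2\}\subset Y\setminus\{0\}.$$
The bundle $P(f)$ is defined on $Y\setminus\{0\}$ and has a smooth section over $\Gamma$. By Lemma 2.1, $f_0$ has a lift near $0$, which gives a second section over $\Sigma$. Let $\gamma:\Sigma\to G$ be the transition function. We may arrange that the two sections agree at one point, so that $\gamma$ takes values in $G^0$. Let $\gamma_W$ be its image in $GL(W)$.

Since $\mathcal E_W$ has depth $\ge2$, near $0$ there is a resolution
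$$0\to\mathcal O_Y^a\xrightarrow{\alpha}\mathcal O_Y^{a+r}\to\mathcal E_W\to0 .$$
Restrict it to $Y_0$, and trivialize $\mathcal E_W(f_0)$ by the lift. This gives a resolution (3.1) with $\dim Q=c(\mathcal E_W)$.

Over $\Gamma$, let $\beta'$ be the surjection onto $\mathcal E_W$ written in the other trivialization. The matrix $\binom{\alpha^*}{\beta'}$ is invertible on all of $\Gamma$, so it has degree zero on $\Sigma$. On $\Sigma$ we have $\beta=\gamma_W\beta'$. Lemma 3.2 therefore gives
$$c(\mathcal E_W)=\deg\gamma_W .$$
In the same way, $m_j=\deg\gamma_{\mathfrak a_j}$.

The centre and the simple ideals of $\mathfrak g$ are mutually orthogonal for any invariant form. Hence, for $x,y,z\in\mathfrak g$,
$$\operatorname{tr}_W(x[y,z])=\sum_j\ell_j(W)\operatorname{tr}_{\mathfrak a_j}(x[y,z]).$$
Applying this to $\gamma^{-1}d\gamma$ and integrating gives $\deg\gamma_W=\sum_j\ell_j(W)\deg\gamma_{\mathfrak a_j}$. ∎

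Since $\ell_j(\mathfrak g)=1$, Lemmas 3.1 and 3.3 combine to give
$$\delta(f_0,0)-\sum_{y\in Y_s}\delta(f_s,y)=c(\mathcal T)-\sum_j(\ell_j(V)-1)\,m_j. \tag{3.2}$$
Moreover, by Lemmas 2.1 and 3.3,
$$f\text{ lifts near }0\iff m_j=0\text{ for all }j. \tag{3.3}$$

## 4. Proof of Theorem A

Let $\phi$ be a biholomorphism between open subsets of $Z_1$ and $Z_2$. We use it to identify both with one complex space $\Omega$. Put
$$X_i=\pi_i^{-1}(\Omega),\qquad U=\Omega\cap Z_{1,\rm pr}\cap Z_{2,\rm pr},\qquad S_i=X_i\setminus\pi_i^{-1}(U).$$

All fibres of $\pi_i$ have dimension $\ge\dim G_i$, so $Z_i\setminus Z_{i,\rm pr}$ has codimension $\ge2$. Since $\pi_i$ is a submersion on $V_{i,\rm pr}$, it follows that $S_i$ has codimension $\ge2$. Thus $\pi_i:X_i\to\Omega$ is good for both modules. From now on "good" means good for both, and $\delta_i$ denotes the invariant defined by $V_i$.

For $\{i,k\}=\{1,2\}$, let $A_i\subset X_i$ be the set of points near which $\pi_i$ does not lift to $V_k$. Put
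$$B_i=A_i\ \text{ in case }(+),\qquad B_i=A_i\cup(X_i\setminus V_{i,\rm pr})\ \text{ in case }(-).$$
In both cases $B_i\subset S_i$ is analytic of codimension $\ge3$.

A **test germ in $X_i$** is a holomorphic germ $u:(\mathbb C^2\times\mathbb C,0)\to X_i$ such that
$$u^{-1}(S_i)\cap Y_0\subset\{0\},\qquad u^{-1}(B_i)\subset\{0\}.$$

### Step 1. A comparison formula

Let $u$ be a test germ in $X_i$, and let $f=\pi_iu$. Apply (3.2) to both modules. The term $c(\mathcal T)$ is the same for both, and the numbers $m_j$ for $V_i$ vanish because $f$ lifts to $V_i$. Subtracting gives
$$\delta_i(f_0,0)-\delta_k(f_0,0)=q+\sum_j(\ell_j(V_k)-1)\,m_j. \tag{4.1}$$
Here the $m_j\geq 0$ belong to $V_k$, and
$$q=\sum_{y\in Y_s}\bigl(\delta_i(f_s,y)-\delta_k(f_s,y)\bigr).$$

We claim that $q\ge0$, and that $q=0$ in case (−).

Let $y\in Y_s$ with $s\neq0$. Then $u(y)\notin A_i$, so near $u(y)$ we have $\pi_i=\pi_k\Lambda$ for a holomorphic map $\Lambda$ to $V_k$. Trivialize the two sequences (2.1) by the lifts $u$ and $\Lambda u$. Since $d\pi_i=d\pi_k\circ d\Lambda$, the image of $V_i\otimes\mathcal O$ in $\mathcal T(f_s)$ is contained in the image of $V_k\otimes\mathcal O$. Hence
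$$\delta_i(f_s,y)\ge\delta_k(f_s,y)\ge0 .$$
In case (−) we also have $u(y)\in V_{i,\rm pr}$, so $\delta_i(f_s,y)=0$. This proves the claim.

### Step 2. The two invariants agree

Let $h:(\mathbb C^2,0)\to\Omega$ be a good germ, and fix $i$. By Lemma 2.1, $h$ has a lift $v$ to $X_i$. For $w\in V_i$ put
$$u_w(z,t)=v(z)+tw .$$

The map $(z,t,w)\mapsto u_w(z,t)$ is a submersion where $t\ne0$. By Sard's theorem, for almost every $w$ the map $u_w$ is transverse, on $\{t\neq 0\}$, to the strata of $B_i$. These have codimension $\ge3$. The analytic set $u_w^{-1}(B_i)$ is then countable, hence discrete. So $u_w$ is a test germ with $f_0=h$.

In case (+), formula (4.1) gives $\delta_i(h,0)\ge\delta_k(h,0)$. In case (−) it gives the reverse inequality. Either conclusion holds for both choices of $i$, so
$$\delta_1(h,0)=\delta_2(h,0)\quad\text{for every good surface germ }h. \tag{4.2}$$

Now take any test germ $u$ in $X_1$. The left side of (4.1) vanishes. The terms on the right all have the same sign, and $\ell_j(V_2)\ne1$. So all $m_j$ vanish. By (3.3), $\pi_1u$ lifts to $V_2$ near $0$.

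### Step 3. The set $A_1$ is empty

We may assume $n=\dim V_1\ge3$. Let $a\in X_1$. Choose a general flag of affine subspaces $L_2\subset L_3\subset\dots\subset L_n=V_1$ through $a$, with $\dim L_m=m$. Near $a$ we have $L_2\cap S_1\subset\{a\}$ and $L_3\cap B_1\subset\{a\}$. Hence, for $m\ge3$,
$$\dim_a(L_m\cap S_1)\le m-2,\qquad \dim_a(L_m\cap A_1)\le m-3 .$$

Let $M_m$ be the stalk at $a$ of $\mathcal E_{V_2}(\pi_1|_{L_m})$, formed with respect to $G_2$. The inclusion of $L_3$ is a test germ, so $M_3$ is free by Step 2.

Suppose that $M_m$ is free, with $3\le m<n$. It is the double dual of the restriction of $M_{m+1}$ to $L_m$. The nonfree locus of $M_{m+1}$ lies in $A_1$, so its intersection with $L_m$ has codimension $\ge4$ in $L_{m+1}$. By Lemma 2.2, $M_{m+1}$ is free.

Thus $M_n$ is free, and $a\notin A_1$ by Lemma 2.1.

### Step 4. An equivariant lift

In part (1) we have $X_1=V_1$. In part (2) we shrink $\Omega$ so that $X_1=\{v:|p_j(v)|<\epsilon\text{ for all }j\}$, where the $p_j$ are homogeneous generators of the invariants. In both cases $X_1$ is Stein and star-shaped.

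By Step 3, the principal $G_2$-bundle $P=P(\pi_1)$ is defined on all of $X_1$. It comes with a $G_2$-equivariant map $\rho:P\to V_2$ over $\Omega$. The group $G_1$ acts on local lifts by $u\mapsto u\circ g^{-1}$, and hence on $P$. This action commutes with $G_2$ and leaves $\rho$ invariant. It is holomorphic, by Lemma 2.1(a) applied on $G_1\times X_1$.

Fix $p_0\in P$ over $0$. The equation $gp_0=\sigma(g)^{-1}p_0$ defines a holomorphic homomorphism $\sigma:G_1\to G_2$, which is algebraic because $G_1$ is reductive.

Since $X_1$ is Stein, $P$ has a holomorphic connection. By averaging, we make it invariant under a maximal compact subgroup $K\subset G_1$. Parallel transport of $p_0$ along the segments $[0,v]$ gives a holomorphic section $s$ with
$$g\,s(v)=\sigma(g)^{-1}s(gv).$$
This holds for $g\in K$, and hence for all $g\in G_1$. So $\Phi=\rho\circ s$ is a $\sigma$-equivariant holomorphic lift of $\phi$.

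### Step 5. The inequalities for $V_1$ are also strict

We may assume that $\mathfrak g_1$ has a simple ideal. Let $L\subset V_1$ be a general plane through $0$, and let $h=\pi_1|_L$. As in Step 1, the image of $V_1\otimes\mathcal O$ in $\mathcal T(h)_0$ is contained in that of $V_2\otimes\mathcal O$. By (4.2) the two images are equal.

Thus $(d\sigma,d\Phi)$ is a map between two free resolutions $[\mathfrak g_i\otimes\mathcal O\to V_i\otimes\mathcal O]$ of one module, and it induces the identity on that module. It is therefore a homotopy equivalence. Evaluating at $0$ gives a quasi-isomorphism of complexes of $\mathfrak g_1$-modules
$$[\mathfrak g_1\xrightarrow{0}V_1]\longrightarrow[\mathfrak g_2\to V_2].$$

Hence $d\sigma$ is injective, and $V_1-\mathfrak g_1=V_2-\mathfrak g_2$ as virtual $\mathfrak g_1$-modules. For a coroot $x$ of $\mathfrak g_1$ and $x'=d\sigma(x)$ we get
$$\operatorname{tr}_{V_1}x^2-\operatorname{tr}_{\mathfrak g_1}x^2=\operatorname{tr}_{V_2}x'^2-\operatorname{tr}_{\mathfrak g_2}x'^2 .$$
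The element $x'\in[\mathfrak g_2,\mathfrak g_2]$ is nonzero and semisimple, with real eigenvalues. So the right side is positive in case (+) and negative in case (−). Therefore no index of $V_1$ equals 1.

### Step 6. Invertibility

By Step 5 we may interchange the two modules. We obtain a $\sigma'$-equivariant lift $\Psi$ of $\phi^{-1}$, after shrinking $\Omega$ again in part (2).

By Lemma 2.1(a), $\Psi\Phi(v)=\tau(v)v$ for a holomorphic $\tau:X_1\to G_1$. Equivariance gives
$$\tau(gv)\,g=\sigma'\sigma(g)\,\tau(v).$$
Taking $v=0$ shows that $\sigma'\sigma$ is conjugation by $\tau(0)$. Hence $\tau_0=\tau(0)^{-1}\tau$ satisfies $\tau_0(gv)=g\tau_0(v)g^{-1}$. It follows that $v\mapsto\tau_0(v)v$ has the inverse $v\mapsto\tau_0(v)^{-1}v$.

So $\Psi\Phi$ and $\sigma'\sigma$ are invertible. By symmetry so are $\Phi\Psi$ and $\sigma\sigma'$. Therefore $\Phi$ and $\sigma$ are isomorphisms.

Suppose that $\phi(\pi_1(0))=\pi_2(0)$. Then $\Phi(0)$ is a fixed point in the null cone, so $\Phi(0)=0$, and $d\Phi_0$ is a $\sigma$-equivariant linear isomorphism. This completes the proof of (1) and (2).

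If $\phi$ is graded, then $v\mapsto t^{-1}\Phi(tv)$ lifts $\phi$ for all $t\ne0$. Hence so does the limit $d\Phi_0$. This proves (3).

### Step 7. Polynomial lifts

Here we follow the end of [S1, §6]. If $\phi$ is algebraic, then $\mathcal E_{V_2}(\pi_1)$ is the analytification of an algebraic sheaf. That sheaf is locally free by Step 3, hence free by the Quillen–Suslin theorem.

As in Lemma 2.1, the pullback of $V_{2,\rm pr}$ to $V_1\setminus S_1$ is then induced by a morphism to $GL(V_2)/G_2$. It therefore extends to an algebraic principal $G_2$-bundle on $V_1$. Since $V_1$ is simply connected, this bundle reduces to $G_2^0$.

Principal bundles on complex affine space with connected reductive structure group are trivial [R]. A section gives a regular lift on $V_1\setminus S_1$, which extends to $V_1$. This proves (4). ∎

## 5. Proof of Theorem B

A point is **stable** if its orbit is closed and its stabilizer is finite. By the Hilbert–Mumford criterion, this means that it has no limit under any nontrivial one-parameter subgroup. Let $\nu(V,G)$ be the codimension of the closed cone of nonstable points. It does not decrease on passing to a reductive subgroup, and $\nu\ge k$ if $V$ is $k$-principal.

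We use the following classical facts about connected simple groups; see [AVE], [E] and [PV, §7 and tables].

**(T1)** A nontrivial irreducible module of index $\le1$ has dimension $\le\dim G$. For $SL_n$, with $F=\mathbb C^n$, these modules are, up to duality,
$$\mathfrak{sl}_n,\quad F,\quad S^2F,\quad {\textstyle\bigwedge^2}F\ (n\ge4),\quad {\textstyle\bigwedge^3}F\ (n=6,7,8).$$
Outside type $A$, the only ones that are not self-dual are the half-spin modules of $D_5$ and $D_7$ and the 27-dimensional modules of $E_6$.

**(T2)** The following modules have closed generic orbits, with the stated connected stabilizers.

| Group | Module | Stabilizer |
|---|---|---|
| $D_5$ | $\mathbb C^{10}$ | $B_4$ |
| $D_5$ | two copies of one half-spin module | $G_2$ |
| $D_7$ | half-spin | $G_2\times G_2$ |
| $E_6$ | $\mathbb C^{27}$ | $F_4$ |
| $SL_7$ | $\bigwedge^3F$ | $G_2$ |
| $SL_8$ | $\bigwedge^3F$ | $PGL_3$, with $F$ adjoint |

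**Lemma 5.1.** *An $SL_n$-module of index $\le1$ has $\nu\le n+1$.*

*Proof.* Grade all modules by the eigenvalues of $h=E_{11}-E_{nn}$. The hypothesis says that $\sum_{j>0}j^2\dim V_j\le2n$. Hence $\dim V_{<0}\le2n$ and $\dim (V^*)_{\ge2}\le n/2$.

For $v\in V_{\ge0}$ define $\beta_v:\mathfrak g_{<0}\to V/V_{\ge0}$ by $x\mapsto xv$. Choose $v$ for which the rank $r$ of $\beta_v$ is maximal. All points of $GV_{\ge0}$ are nonstable, so
$$\nu\le\dim\operatorname{coker}\beta_v\le2n-r .$$

Suppose $\nu\ge n+2$. Then some $\xi\in (V^*)_{>0}=(V/V_{\geq0})^*$ annihilates $\operatorname{im}\beta_v$ and has a nonzero component $\xi_1$ of degree 1.

Maximality of $r$ implies $\beta_w(\ker\beta_v)\subset\operatorname{im}\beta_v$ for all $w\in V_{\ge0}$. So $\ker\beta_v$ is contained in the kernel of
$$\alpha_\xi:\mathfrak g_{<0}\to V^*/(V^*)_{>0},\qquad x\mapsto x\xi .$$
Since $t^{-1}t^h\xi\to\xi_1$ as $t\to0$, we obtain $r\ge\operatorname{rank}\alpha_\xi\ge\operatorname{rank}\alpha_{\xi_1}$.

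The kernel of $\alpha_{\xi_1}$ is the stabilizer of $\xi_1$ in the Heisenberg algebra $\mathfrak g_{<0}$, which has dimension $2n-3$. By $\mathfrak{sl}_2$-theory this subalgebra does not contain the centre $\mathbb CE_{n1}$. It therefore projects injectively onto an isotropic subspace of $\mathfrak g_{-1}$, and has dimension $\le n-2$.

Hence $r\ge n-1$ and $\nu\le n+1$, a contradiction. ∎

Call a module $V$ of a connected simple group **small** if its index is $\le1$ and $\nu\ge4$.

**Lemma 5.2.** *Let $V$ be small and let $Gv$ be a closed orbit with $H=G_v^0\ne1$. Then $H$ is semisimple, and the slice module $W$ is small for every simple factor of $H$. If $V|_H$ is self-dual, so is $W$.*

*Proof.* If $w\in W$ is nonstable for $H$, then $v+w$ is nonstable for $G$. The map $G\times W\to V$, $(g,w)\mapsto g(v+w)$, is a submersion at $(1,0)$. Hence $\nu(W,H)\ge4$.

As virtual $H$-modules, $W=V-\mathfrak g+\mathfrak h$. This proves the last assertion. It also gives $\operatorname{tr}_Wx^2\le\operatorname{tr}_{\mathfrak h}x^2$ for every cocharacter $x$ of $H$. So all indices of $W$ are $\le1$. A central cocharacter must act trivially on $W$, and is therefore trivial, since $W$ has stable points. ∎

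**Lemma 5.3.** *If $V$ is small, then $V$ is not self-dual and $\mathfrak g=\mathfrak{sl}_n$ with $n\ge3$.*

*Proof.* Suppose there is a self-dual small module. Choose one with $\dim G$ minimal and $V^G=0$. By Lemma 5.1, $G$ has rank $\ge2$. By Lemma 5.2 and minimality, every nonzero closed orbit has finite stabilizer.

Let $\lambda$ be a nonzero weight. Let $v_\pm$ be vectors of weights $\pm\lambda$, of length one for a Hermitian norm invariant under the compact form of $G$. If $2\lambda$ is not a root, then $v=v_++v_-$ is orthogonal to $\mathfrak gv$. Its orbit is then closed, by the Kempf–Ness criterion. But its stabilizer contains the infinite group $\ker\lambda$, a contradiction.

So twice every nonzero weight is a root. This forces $G=Sp_{2m}$ and $V=k\mathbb C^{2m}$, with $m\geq2$. We have $k\ge2$, since stable points exist. A hyperbolic pair of vectors then has a closed orbit with stabilizer $Sp_{2m-2}$, again a contradiction. Hence no small module is self-dual.

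Now suppose that $V$ is small and $G$ is not of type $A$. By (T1), $G$ has type $D_5$, $D_7$ or $E_6$, and $V$ contains a half-spin or 27-dimensional module. For $D_5$ we have $\dim V>45$, so $V$ contains $\mathbb C^{10}$ or two isomorphic half-spin modules.

In each case, (T2) and Lemma 5.2 give a small module for $B_4$, $G_2$ or $F_4$. All modules of these groups are self-dual, so this is impossible. The same reason excludes $\mathfrak{sl}_2$. ∎

*Proof of Theorem B.* (a) All indices are $\ge1$. If $\ell_{\mathfrak s}(V)=1$, then as an $\mathfrak s$-module $V$ is the sum of $\mathfrak s$ and a trivial module. All stabilizers are then infinite, a contradiction.

(b) Stable points exist, so $\dim V>\dim G$. Apply (T1).

(c) If $\ell_{\mathfrak s}(V)\le1$, then $V$ is small for the corresponding simple subgroup. By Lemma 5.3, $\mathfrak s=\mathfrak{sl}_n$. Lemma 5.1 gives $N+2\le n+1$, contrary to the hypothesis. ∎

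## 6. Proof of Theorem C

If the index of $V$ is not 1, Theorem A applies, in case (+) or (−). So assume that the index is 1. Then $V$ is small, and by Lemma 5.3 it is a module for $SL_n$, $n\ge3$, that is not self-dual.

### The possible modules

Let $H\ne1$ be the connected stabilizer of a closed orbit in $V$. By Lemmas 5.2 and 5.3, $H$ has no factor of type $A_1$. Also $F|_H$ is not self-dual, since otherwise $V|_H$ would be.

This excludes the summands $S^2F$, $\bigwedge^2F$ for even $n$, and $\bigwedge^3F$ for $n=7,8$, together with their duals. The adjoint module is excluded because it would be all of $V$.

For odd $n\ge5$, put $\omega=e_1\wedge e_2+\dots+e_{n-2}\wedge e_{n-1}$, and define $\omega^*$ by the same formula in the dual basis. The points
$$(\omega,e_n),\qquad(\omega,\omega^*),\qquad(\omega,\ e_1\wedge e_n,\ e_1^*)$$
have closed orbits, by the Kempf–Ness criterion. Their connected stabilizers are $Sp_{n-1}$, $Sp_{n-1}$ and $Sp_{n-3}$. So $V$ contains none of
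$${\textstyle\bigwedge^2}F\oplus F,\qquad {\textstyle\bigwedge^2}F\oplus{\textstyle\bigwedge^2}F^*,\qquad 2{\textstyle\bigwedge^2}F\oplus F^* .$$
If $V$ contains $\bigwedge^2F$, it follows that $V=a\bigwedge^2F\oplus kF^*$ with $a(n-2)+k=2n$. Since $n-2$ does not divide $2n$, we have $k\ge1$. Hence $a=1$ and $k=n+2$.

Suppose that $n=6$ and $V$ contains $\bigwedge^3F$, which is self-dual of index $1/2$. Then the rest of $V$ consists of six summands $F$ or $F^*$. They cannot be of both kinds, because $(e_{123}+e_{456},e_1,e_1^*)$ has a closed orbit with connected stabilizer $SL_2\times SL_3$.

Up to duality, the remaining modules are:

1. $kF^*\oplus lF$ with $k+l=2n$ and $k>n>l\ge1$;
2. $kF^*\oplus\bigwedge^2F$ with $k=n+2$ and $n\ge5$ odd;
3. $2nF$;
4. $\bigwedge^3F\oplus6F$ with $n=6$.

Family 3 lacks the lifting property by [S1, Remark 1.11].

### Families 1 and 2 have the lifting property

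Family 1 occurs in [S1, Theorem 1.10], but one argument covers both. Write a point as $(Y,w)$, with $Y\in\operatorname{Hom}(F,\mathbb C^k)$ and $w\in lF$ or $w\in\bigwedge^2F$. The invariants $M=Y_*w$ and $B=\bigwedge^nY$ separate the orbits on which $B\ne0$.

Considering the centre of $SL_n$ shows that the entries of $M$ span all invariants of degree 2 in family 1, and of degree 3 in family 2. This space is not self-dual as a module for the group $SL_k$ acting on $\mathbb C^k$.

Let $\phi$ be a graded automorphism. For a 3-principal module, the identity component of the group of graded automorphisms is the image of $GL(V)^G$ [S1, Proposition 2.8]. So $\phi$ normalizes the image of $SL_k$, the largest simple factor. It preserves the span of $M$, so it induces an inner automorphism of $SL_k$. After composing with an element of $GL(V)^G$, we may assume that $\phi$ commutes with $SL_k$.

Considering the centre of $SL_k$ shows that the irreducible module spanned by $B$ occurs only once among the invariants of degree $n$. So $\phi$ multiplies $B$ by a scalar, which we remove by rescaling $Y$. By Schur's lemma, $\phi$ acts on $M$ by an element of $GL_l$ in family 1, and by a scalar in family 2. We remove this by acting on $w$.

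Now $\phi$ fixes $M$ and $B$, so it is the identity. Hence the original automorphism lifts.

### Module 4 is 4-principal

Write a point as $(\omega,X)$, with $X\in\operatorname{Hom}(\mathbb C^6,F)$. It is principal if $X$ is invertible, and the locus $\operatorname{rank}X\le4$ has codimension 4.

Suppose that $X$ has a five-dimensional image $F'$. Choose $e_6\notin F'$ and write $\omega=\alpha+e_6\wedge\beta$, with $\alpha\in\bigwedge^3F'$ and $\beta\in\bigwedge^2F'$. The condition $\beta\wedge\beta=0$ has codimension 3 in the divisor $\det X=0$. So it suffices to show that the point is principal when $\beta\wedge\beta\ne0$.

An element of the stabilizer fixes $F'$ pointwise and sends $e_6$ to $e_6+x$, with $x\in F'$ and $x\wedge\beta=0$. This forces $x=0$.

Suppose that the point has a limit under a nontrivial one-parameter subgroup. That subgroup has nonnegative weights on $F'$, with sum $s>0$, and weight $-s$ on a complement. Since $\beta\wedge\beta\neq0$, two disjoint pairs of the five nonnegative weights must each have sum $\ge s$. This is impossible, so the orbit is closed.

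### Module 4 lacks the lifting property

Put $d=\det X$ and $\eta=X^{-1}\omega\in\bigwedge^3\mathbb C^6$. For $R=\mathcal O(V)^G$ we have $R[d^{-1}]=\mathbb C[\eta,d^{\pm1}]$. By the bigrading in $(\omega,X)$, the ring $R$ is spanned by the elements $p(\eta)d^m$ with $p$ homogeneous and $m\ge e(p)$. Here $e(p)$ is the order of the pole of $p(X^{-1}\omega)$ along $d=0$.

The curves $X=g\operatorname{diag}(1,1,1,1,1,t)g'$, with $g,g'\in SL_6$, meet this divisor transversally at its general points. Along them
$$\eta=g'^{-1}(\alpha+t^{-1}e_6\wedge\beta),$$
with $\alpha\in\bigwedge^3\mathbb C^5$ and $\beta\in\bigwedge^2\mathbb C^5$ arbitrary. So $e(p)$ is the largest degree of $p$ on an affine line whose direction lies in the cone $\mathcal C$ of trivectors divisible by a vector.

The Hodge operator $*$ on $\bigwedge^3\mathbb C^6$ satisfies $*g={}^tg^{-1}*$ for $g\in SL_6$. The cone $\mathcal C$ is the orbit closure of $e_6\wedge(e_{12}+e_{34})$, and $*$ sends this vector to $e_5\wedge(\pm e_{12}\pm e_{34})$. Hence $*\mathcal C=\mathcal C$, and $e(p\circ *)=e(p)$. It follows that
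$$p(\eta)\,d^m\longmapsto p(*\eta)\,d^m$$
is a graded automorphism of $R$. It induces an outer automorphism of the group $SL_6$ acting on the source of $X$.

A linear lift would normalize $G$ [S1, Theorem 1.3 and Proposition 2.5]. Since $V$ is not self-dual, the lift would lie in $G\cdot GL(V)^G=G\cdot(\mathbb C^*\times GL_6)$. It would then induce an inner automorphism of that $SL_6$. So no linear lift exists. ∎

## References

[AVE] E. M. Andreev, È. B. Vinberg, A. G. Èlashvili, *Orbits of greatest dimension in semi-simple linear Lie groups*, Funct. Anal. Appl. 1 (1967), 257–261.

[B] V. Balaji, *Principal bundles on projective varieties and the Donaldson–Uhlenbeck compactification*, arXiv:math/0505106.

[E] A. G. Èlashvili, *Canonical form and stationary subalgebras of points of general position for simple linear Lie groups*, Funct. Anal. Appl. 6 (1972), 44–53.

[H] G. Horrocks, *Vector bundles on the punctured spectrum of a local ring*, Proc. London Math. Soc. (3) 14 (1964), 689–713.

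[HSS] H.-C. Herbig, G. W. Schwarz, C. Seaton, *Isomorphisms of symplectic torus quotients*, arXiv:2306.17349.

[K] J. Kuttler, *Lifting automorphisms of generalized adjoint quotients*, Transform. Groups 16 (2011), 1115–1135.

[KLS] F. Kutzschebauch, F. Lárusson, G. W. Schwarz, *Sufficient conditions for holomorphic linearisation*, arXiv:1503.00794.

[M] R. A. E. Mendes, *Lifting isometries of orbit spaces*, arXiv:2004.00097.

[PV] V. L. Popov, È. B. Vinberg, *Invariant theory*, in Algebraic Geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.

[R] M. S. Raghunathan, *Principal bundles on affine space*, in C. P. Ramanujam—a tribute, Springer, 1978, 187–206.

[S1] G. W. Schwarz, *Quotients, automorphisms and differential operators*, J. London Math. Soc. (2) 89 (2014), 169–193; arXiv:1201.6369.

[S2] G. W. Schwarz, *Lifting automorphisms of quotients of adjoint representations*, arXiv:1301.6300.
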